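\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf e_3}
\newcommand{\V}{\mathsf V}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Smectic-A flows without permeation]{Global stability and sharp decay for 3D smectic-A liquid crystal flows without permeation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smectic-A liquid crystals; Zero permeation; Partial dissipation; Stability; Decay estimates}

\begin{abstract}
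We study incompressible smectic-A liquid crystal flows in $\R^3$ in the absence of permeation. The layers are then carried by the fluid, and viscosity is the only source of dissipation. The bending energy is either the squared mean curvature of the layers or its Laplacian approximation. We prove local well-posedness for smooth defect-free data of any size, and global stability of flat stress-free layers under small localized perturbations. In $L^2$, the strain of the layers is $O(t^{-1/2})$, the velocity is $O(t^{-3/4})$ and, for the first energy, the mean curvature is $O(t^{-1})$. The rate for the strain is attained whenever the layers have a nonzero net initial displacement. Earlier existence results for this system assume positive permeation and the Laplacian energy.
\end{abstract}
\maketitle

\section{Introduction}

A smectic-A liquid crystal is a stack of fluid layers. It flows freely along the layers, but resists their compression and bending. Its hydrodynamics goes back to de Gennes \cite{dG} and Martin--Parodi--Pershan \cite{MPP}, and a continuum theory for large deformations was developed by E \cite{E}. An isothermal smectic loses energy through viscosity and through permeation, which is the passage of molecules across the layers. Permeation is very slow and is often neglected in bulk flows (see \cite{dGP}).

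Let the layers be the level sets of a function $\phi$, and let $u$ and $p$ be the velocity and the pressure. The incompressible equations read
\begin{equation}\label{S}
\begin{cases}
u_t+u\cdot\na u+\na p=\na\cdot\big(\V(\na\phi)D\big)+\mu\na\phi,\quad x\in\R^3,\ t>0,\\
\phi_t+u\cdot\na\phi=-\lambda\mu,\\
\na\cdot u=0.
\end{cases}
\end{equation}
Here $D=\frac12(\na u+\na u^\top)$, $\lambda\ge0$ is the permeation constant, and $\mu=\delta\mathcal F/\delta\phi$ is the variational derivative of the elastic energy
$$
\mathcal F=\frac12\int\big(B\gamma^2+K\kappa^2\big)dx,\qquad \gamma=g(|\na\phi|),\qquad \kappa=\na\cdot d .
$$
The strain $\gamma$ is defined by any $g\in C^\infty(0,\infty)$ with $g(1)=0$ and $g'(1)=1$. Two choices of the director $d$ are in common use (see \cite{KS}), and we treat both:
$$
\text{Model I:}\quad d=\frac{\na\phi}{|\na\phi|},\qquad\qquad \text{Model II:}\quad d=\na\phi .
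$$
In Model I, $\kappa$ is the mean curvature of the layers, normalized as the sum of the principal curvatures. Model II replaces it by $\Delta\phi$.

The viscosity $\V(N)$ is a self-adjoint linear map on symmetric matrices. It depends smoothly on $N\neq0$ and satisfies $\V(N)D:D>0$ for every traceless symmetric $D\ne0$. This includes the stress of \cite{E},
\begin{equation}\label{visc}
\mu_1(d^\top Dd)\,d\otimes d+\mu_4D+\mu_5(Dd\otimes d+d\otimes Dd),\qquad \mu_1,\mu_5\ge0,\ \mu_4>0.
\end{equation}
After rescaling, we may take the positive moduli $B$ and $K$ equal to $1$.

From now on $\lambda=0$. We are interested in the flat stress-free state $(u,\phi)=(0,x_3)$. The perturbation $\psi=\phi-x_3$ obeys
\begin{equation}\label{P}
\begin{cases}
u_t+u\cdot\na u+\na p=\na\cdot\big(\V(\ee+\na\psi)D\big)+\mu\,(\ee+\na\psi),\\
\psi_t+u\cdot\na\psi+u_3=0,\\
\na\cdot u=0,\qquad (u,\psi)|_{t=0}=(u_0,\psi_0).
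\end{cases}
\end{equation}
The force contains four derivatives of $\psi$, although $\psi$ solves a pure transport equation. For this reason even local solvability is not immediate.

The analysis of \eqref{S} has concentrated on Model II with $\lambda>0$, $g(r)=(r^2-1)/2$ and the stress \eqref{visc}. Liu \cite{Liu} constructed global weak solutions in bounded domains and studied their regularity. Climent-Ezquerra and Guill\'en-Gonz\'alez \cite{CG} allowed time-dependent boundary data. On the torus, Segatti--Wu \cite{SW} obtained convergence to equilibrium and, in three dimensions, global strong solutions near local minimizers of the energy. We refer to \cite{ZZ} for the whole space, to \cite{ZhZ} for variable density, and to \cite{EL} for a related model with an independent director. In all these works permeation supplies dissipation in the equation for $\phi$. We know of no existence theorem for \eqref{S} with $\lambda=0$, and of none for Model I.

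The closest results with a transported potential are those of Lin--P.~Zhang \cite{LPZ} and Lin--T.~Zhang \cite{LTZ}. They proved the stability of $(0,x_3)$ when $\mathcal F$ is replaced by $\frac12\int|\na\phi|^2dx$; in \cite{LTZ}, only smallness of $(u_0,\na\psi_0)$ in $H^2$ is needed. That energy is convex and of first order, and it puts the layers under tension. The smectic energy is nonconvex and of second order, and its flat layers carry no tension.

We write $H^\infty=\bigcap_kH^k(\R^3)$. Our first theorem holds for data of any size.

\begin{thm}\label{thm1}
Consider Model I or Model II. Let $(u_0,\psi_0)\in H^\infty$ satisfy $\na\cdot u_0=0$ and $\inf|\ee+\na\psi_0|>0$. Then \eqref{P} has a unique maximal solution $(u,\psi)\in C^\infty([0,T^*);H^\infty)$ with $\inf_x|\na\phi|>0$ for each $t<T^*$. If $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\big(\|\na u\|_{W^{1,\infty}}^2+\|\na\psi\|_{W^{2,\infty}}^2\big)dt=\infty .
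\end{equation}
\end{thm}

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)_{L^2}$ are the norm and the inner product of $L^2(\R^3)$, and repeated indices are summed. We set $x_h=(x_1,x_2)$, and define $\xi_h$, $u_h$, $\na_h$ and $\Delta_h$ accordingly. We also write $\jp t=1+t$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. The main result is the following.

\begin{thm}\label{thm2}
There are $\ep_0,C>0$, depending only on $g$ and $\V$, with the following property. If the data in Theorem \ref{thm1} satisfy
\begin{equation}\label{small}
\ep:=\|u_0\|_{H^{20}}+\|\psi_0\|_{H^{22}}+\|u_0\|_{W^{6,1}}+\|\psi_0\|_{W^{8,1}}\le\ep_0,
\end{equation}
then $T^*=\infty$ and, for all $t\ge0$,
\begin{gather}
\|(u,\na\psi,\kappa)(t)\|_{H^{20}}^2+\int_0^t\|\na u\|_{H^{20}}^2d\tau\le C\ep^2,\label{bound}\\
\|\na\psi(t)\|_{H^4}\le C\ep\jp t^{-\frac12},\qquad \|u(t)\|_{H^4}\le C\ep\jp t^{-\frac34},\label{dec2}\\
\|(u,\na\psi)(t)\|_{W^{2,\infty}}\le C\ep\jp t^{-1}.\label{decinf}
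\end{gather}
In Model I one has in addition
\begin{equation}\label{deck}
\|\kappa(t)\|\le C\ep\jp t^{-1}.
\end{equation}
\end{thm}

\begin{re}
Every profile $\phi=\phi(x_3)$ with $\phi'>0$ is a steady state of \eqref{P} with $u=0$. Nevertheless, $\|\psi\|_{L^\infty}\le C\|\na\psi\|_{H^1}\to0$, so each layer returns to its reference position.
\end{re}

\begin{re}
The stress-free state lies on the boundary of linear stability. At $\phi=\ell x_3$, the symbol of the second variation of $\mathcal F$ contains the term $\ell^{-1}g(\ell)g'(\ell)|\xi_h|^2$. For $\ell$ slightly below $1$, this makes the symbol negative when $\xi_3=0$ and $\xi_h\neq0$ is small. This is the classical undulation instability of dilated layers \cite{dGP}.
\end{re}

The first rate in \eqref{dec2} is that of the two-dimensional heat equation, and it cannot be improved. Under \eqref{small}, the initial layer $\{x_3+\psi_0=z\}$ is a graph $x_3=z+h_0(x_h,z)$ with $h_0\in L^1(\R^3)$. Its net displacement is
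$$
\overline h(z)=\int_{\R^2}h_0(x_h,z)\,dx_h .
$$

\begin{thm}\label{thm3}
Under the assumptions of Theorem \ref{thm2}, suppose that $\overline h\neq0$ in $L^1(\R)$. This holds in particular if $\int\psi_0\,dx\ne0$. Then
$$
0<\liminf_{t\to\infty}t^{\frac12}\|\gamma(t)\|\le\limsup_{t\to\infty}t^{\frac12}\|\gamma(t)\|<\infty .
$$
\end{thm}

\begin{re}
The numbers of derivatives in \eqref{small} have not been optimized. We do not know whether the $L^1$ assumptions can be removed, and we do not treat Model I with $\lambda>0$.
\end{re}

Let us describe the proofs. In the unknowns $(u,\gamma,\kappa)$ the highest-order coupling is skew-symmetric. In Model I, however, the $H^s$ norm of these unknowns does not control $\na d$ in $H^s$, because the normal derivative $d\cdot\na d$ is as rough as $\na\gamma$. We show that this normal derivative cancels from the equation for $\kappa$. What remains is the second fundamental form of the layers, which can be bounded by its trace $\kappa$. This gives an energy inequality with no loss of derivatives.

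To use that inequality globally, we need $\na u\in L^1_tW^{1,\infty}$ and $\na\psi\in L^2_tW^{2,\infty}$. The coupling passes part of the viscous dissipation to the layers, at a rate of at least $c|\xi_h|^2/\jp\xi^2$. We detect it with a compensating functional of the type used in \cite{UKS}. We then show that the kernel gains a factor $t^{-1/2}$ when it acts on the divergence of a stress, and another when it produces $\na u$. These gains let us close a bootstrap with different decay rates for different components. Such a bootstrap, based on kernel bounds of two-dimensional heat type, was used for partially dissipative MHD in \cite{LWZZ}. The derivatives lost in the decay estimates are recovered from the high-order energy, as in the two-tier method of Guo--Tice \cite{GT}. Finally, Theorem \ref{thm3} comes from the conservation of volume between layers.

Section 2 contains the geometric identities and the kernel bounds. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5.

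\section{Preliminaries}

\subsection{Calculus inequalities}
We use the standard Moser estimates (see \cite[Chapter 2]{Maj}).

\begin{lem}\label{moser}
Let $s\ge1$ be an integer and $1\le|\alpha|\le s$. Let $h\in H^\infty$, and let $f$ belong to $H^\infty$ up to an additive constant. Then
\begin{align}
\|fh\|_{H^s}&\le C\big(\|f\|_{L^\infty}\|h\|_{H^s}+\|\na f\|_{H^{s-1}}\|h\|_{L^\infty}\big),\label{prod}\\
\|[\p^\alpha,f]h\|&\le C\big(\|\na f\|_{L^\infty}\|h\|_{H^{s-1}}+\|\na f\|_{H^{s-1}}\|h\|_{L^\infty}\big).\label{comm}
\end{align}
If $f$ takes values in a fixed compact set near which $\Phi$ is smooth, then
\begin{equation}\label{comp}
\|\na(\Phi(f))\|_{H^{s-1}}\le C\|\na f\|_{H^{s-1}} .
\end{equation}
\end{lem}

For $f,h\in H^s$, the Leibniz rule and interpolation also give
\begin{equation}\label{L1}
\|fh\|_{W^{s,1}}\le C\sum_{j=0}^s\|f\|_{H^j}\|h\|_{H^{s-j}}\le C\big(\|f\|\|h\|_{H^s}+\|f\|_{H^s}\|h\|\big).
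\end{equation}

\subsection{Geometry of the layers}
In this subsection $u,\psi\in C^1_tH^\infty$, $\na\cdot u=0$, and $|\na\phi|$ is bounded away from zero. Put $\Dt=\p_t+u\cdot\na$ and
$$
N=\na\phi,\quad n=\frac N{|N|},\quad P=I-n\otimes n,\quad Z_j=P_{jl}\p_l,\quad S_{jk}=Z_jn_k .
$$
The second fundamental form $S=|N|^{-1}P(\na^2\phi)P$ is symmetric, with $Sn=0$ and $\operatorname{tr}S=\na\cdot n$. Regarding $d$ and $\gamma$ as functions of $N$, define
$$
M_{jl}=\frac{\p d_j}{\p N_l},\qquad a_{jlk}=M_{jl}N_k,\qquad \beta_{jk}=\frac{\p\gamma}{\p N_j}N_k .
$$
The matrix $M$ equals $P/|N|$ in Model I and $I$ in Model II. In both cases it is symmetric.

\begin{lem}\label{struct}
If $\Dt\phi=0$, then
\begin{gather}
\Dt N_j=-N_k\p_ju_k,\qquad \Dt\gamma=-\beta_{jk}\p_ju_k,\label{eqN}\\
\Dt\kappa=-a_{jlk}\p_j\p_lu_k-\Gamma_{lk}\p_lu_k,\label{eqk}
\end{gather}
where $\Gamma=2S-\kappa\,n\otimes n$ in Model I and $\Gamma=2\na^2\psi$ in Model II. Moreover, $\mu N=f+\frac12\na\gamma^2$ with
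\begin{equation}\label{force}
f_k=\p_j\big(a_{jlk}\p_l\kappa-\beta_{jk}\gamma\big)-\p_kd_j\,\p_j\kappa,
\end{equation}
and
\begin{equation}\label{work}
\frac12\frac d{dt}\|(\gamma,\kappa)\|^2=-(f,u)_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\Dt\phi=0$ and using the chain rule, we get \eqref{eqN} and $\Dt d_j=-a_{jlk}\p_lu_k$. Since $\Dt\kappa=\p_j\Dt d_j-\p_ju_k\p_kd_j$, equation \eqref{eqk} holds with
$$\Gamma_{lk}=\p_ja_{jlk}+\p_kd_l.$$
In Model II both terms equal $\p_l\p_k\psi$. In Model I we have $a_{jlk}=P_{jl}n_k$ and, with $q=n\cdot\na n$,
$$
\p_ja_{jlk}=S_{lk}-\kappa n_ln_k-q_ln_k,\qquad \p_kd_l=S_{kl}+n_kq_l .
$$
The terms containing $q$ cancel in the sum.

Next, $\mu=-\p_jY_j$ with $Y_j=\gamma\,\p\gamma/\p N_j-M_{jl}\p_l\kappa$. As $\p_jN_k=\p_kN_j$,
$$
\mu N_k=-\p_j(Y_jN_k)+Y_j\p_kN_j=-\p_j(Y_jN_k)+\gamma\p_k\gamma-\p_kd_l\,\p_l\kappa .
$$
This is \eqref{force}. Finally, $\frac d{dt}\mathcal F=(\mu,\phi_t)_{L^2}=-(\mu N,u)_{L^2}$, which gives \eqref{work}.
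\end{proof}

The next lemma will bound derivatives of $S$ by derivatives of its trace.

\begin{lem}\label{ell}
Let $\theta\in H^\infty$ be a vector field and write $(Z\theta)_{jk}=Z_j\theta_k$. Every symmetric matrix field $T\in L^2$ satisfies
$$
\|T\|\le C\big(\|\operatorname{tr}T\|+\|T-Z\theta\|+\|\na n\|_{L^\infty}\|\theta\|\big),
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $A=Z\theta$ and $\rho=\|\na n\|_{L^\infty}\|\theta\|\|A\|$. The adjoint of $Z_j$ is $-Z_j-\p_lP_{jl}$. Since $S$ is symmetric and $Sn=0$,
$$
[Z_j,Z_k]=(Z_jP_{kl}-Z_kP_{jl})\p_l=(n_jS_{kl}-n_kS_{jl})Z_l .
$$
Two integrations by parts therefore give
\begin{align*}
\int A_{jk}A_{kj}\,dx&=-\int\theta_kZ_jZ_k\theta_j\,dx+O(\rho)\\
&=-\int\theta_kZ_kZ_j\theta_j\,dx+O(\rho)=\|\operatorname{tr}A\|^2+O(\rho).
\end{align*}
Now $|A|^2=A_{jk}A_{kj}+\frac12|A-A^\top|^2$ and $|A-A^\top|\le2|A-T|$. Hence
$$\|A\|^2\le C\big(\|\operatorname{tr}T\|^2+\|A-T\|^2+\rho\big).$$
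The lemma follows from Young's inequality and the triangle inequality.
\end{proof}

\subsection{Integral representation and kernel bounds}
Suppose that $|\na\psi|\le\frac12$. Put $U=(u,\na\psi)$ and $\mathbf U=(U,\na U,\na^2U)$, and let $\mathbb P$ be the Leray projection. Since $\p_kd_j\p_j\kappa=\p_j(\kappa\p_kd_j)-\frac12\p_k\kappa^2$, the momentum equation is $u_t=\mathbb P\na\cdot\sigma$, where $(\na\cdot\sigma)_k=\p_j\sigma_{jk}$ and
$$
\sigma_{jk}=(\V D)_{jk}-u_ju_k+a_{jlk}\p_l\kappa-\beta_{jk}\gamma-\kappa\,\p_kd_j .
$$
This is a smooth function of $\mathbf U$ that vanishes at $\mathbf U=0$. Let $\Sigma$ be $\sigma$ minus its linear part. By Taylor's formula,
\begin{equation}\label{Sig}
\Sigma=\sum_i\mathbf U_i\,\Phi_i(\mathbf U),\qquad \Phi_i\ \text{smooth},\quad \Phi_i(0)=0 .
\end{equation}
The linear parts of $\gamma$ and $\kappa$ are $\p_3\psi$ and $\Delta_*\psi$, where $\Delta_*=\Delta_h$ in Model I and $\Delta_*=\Delta$ in Model II. Thus \eqref{P} becomes
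\begin{equation}\label{lin}
\begin{cases}
u_t-\mathbb P\na\cdot(\V(\ee)D)-\mathbb P\big[\ee(\Delta_*^2-\p_3^2)\psi\big]=\mathbb P\na\cdot\Sigma,\\
\psi_t+u_3=G:=-u\cdot\na\psi .
\end{cases}
\end{equation}
Let $m(\xi)\ge0$ be the square root of the symbol of $\Delta_*^2-\p_3^2$. In both models,
\begin{equation}\label{m}
\frac{|\xi|^4}{2\jp\xi^2}\le\xi_3^2+|\xi_h|^4\le m^2\le\jp\xi^4 .
\end{equation}

Fix $\xi$ with $\xi_h\ne0$. Let $\zeta$ be the orthogonal projection of $m\ee$ onto $\xi^\perp$, so that $|\zeta|=m|\xi_h|/|\xi|$. The symbol of $u\mapsto-\mathbb P\na\cdot(\V(\ee)D)$ is a real symmetric map $\mathsf A(\xi)$ on $\xi^\perp$. For $v\perp\xi$, the symmetric part of $\xi\otimes v$ is traceless and has squared norm $\frac12|\xi|^2|v|^2$. Therefore $\nu|\xi|^2\le\mathsf A\le\nu^{-1}|\xi|^2$ for some $\nu>0$. Define
$$
w=(\widehat u,m\widehat\psi),\qquad \mathbb A=\begin{pmatrix}-\mathsf A&\zeta\\-\zeta^\top&0\end{pmatrix},\qquad \K(t,\xi)=e^{t\mathbb A}.
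$$
Duhamel's formula for \eqref{lin} reads
\begin{equation}\label{duh}
w(t)=\K(t)w(0)+\int_0^t\K(t-\tau)\binom0{m\widehat G}d\tau+\int_0^t\K(t-\tau)\binom{\widehat{\mathbb P\na\cdot\Sigma}}0d\tau .
\end{equation}
We denote by $\Pi$ the projection $(v,b)\mapsto(v,0)$ onto the velocity component.

\begin{pro}\label{ker}
There are $c_0,C>0$ such that, with $\G(t,\xi)=\exp(-c_0t|\xi_h|^2/\jp\xi^2)$,
\begin{align}
|\K|&\le C\G,\label{K1}\\
|\xi|\big(|\Pi\K|+|\K\Pi|\big)&\le C\jp\xi\jp t^{-\frac12}\G,\label{K2}\\
|\xi|^2|\Pi\K\Pi|&\le C\jp\xi^2\jp t^{-1}\G.\label{K3}
\end{align}
\end{pro}

\begin{proof}
Put $r=\min\{|\xi|^2,|\zeta|^2/|\xi|^2\}$. Then $r\le|\zeta|$, and \eqref{m} gives $r\ge|\xi_h|^2/(2\jp\xi^2)$. Since $\mathbb A$ is real, it suffices to consider real solutions of
$$v'=-\mathsf Av+\zeta b,\qquad b'=-\zeta\cdot v.$$
They satisfy
\begin{align*}
(|v|^2+b^2)'&\le-2\nu|\xi|^2|v|^2,\\
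(b\,\zeta\cdot v)'&=|\zeta|^2b^2-(\zeta\cdot v)^2-b\,\zeta\cdot\mathsf Av\ge\tfrac12|\zeta|^2b^2-\big(|\zeta|^2+C|\xi|^4\big)|v|^2 .
\end{align*}
Note that $r(1+|\xi|^4/|\zeta|^2)\le2|\xi|^2$. For a small fixed $\eta>0$, the functional
$$\mathcal L=|v|^2+b^2-\eta\, r|\zeta|^{-2}\,b\,\zeta\cdot v$$
is therefore comparable to $|v|^2+b^2$, and $\mathcal L'\le-\nu|\xi|^2|v|^2-\frac\eta2rb^2$. Consequently $|\K|\le Ce^{-crt}$ for some $c\in(0,\nu/2]$. This proves \eqref{K1}.

Insert this bound for $b$ into the equation for $v$. Since $cr\le\nu|\xi|^2/2$,
$$
|\Pi\K|\le e^{-\nu|\xi|^2t}+C|\zeta|\int_0^te^{-\nu|\xi|^2(t-\tau)}e^{-cr\tau}d\tau\le e^{-\nu|\xi|^2t}+C\frac{|\zeta|}{|\xi|^2}e^{-crt}.
$$
We use this when $|\zeta|\le|\xi|^2$, so that $\sqrt r=|\zeta|/|\xi|$. Otherwise $\sqrt r=|\xi|$, and we use $|\K|\le Ce^{-crt}$. In both cases
$$
|\xi||\Pi\K|\le|\xi|e^{-\nu|\xi|^2t}+C\sqrt r\,e^{-crt}\le Ct^{-\frac12}e^{-crt/2}.
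$$
The matrix $\mathbb A^\top$ is obtained from $\mathbb A$ by changing the sign of $\zeta$. So $\K\Pi=(\Pi\K^\top)^\top$ obeys the same bound. This proves \eqref{K2} for $t\ge1$, and for $t\le1$ it follows from \eqref{K1}. Finally, \eqref{K3} follows from \eqref{K2} and $\Pi\K(t)\Pi=\Pi\K(t/2)\,\K(t/2)\Pi$.
\end{proof}

\subsection{Integrals for the decay estimates}
Put $\varrho=1+|\xi|/m$. Then $|\widehat U|\le\varrho|w|$. The weight $\varrho$ is unbounded near $\xi=0$, which reflects the absence of tension.

\begin{lem}\label{int}
For $t\ge0$, with all norms taken in $\xi$,
\begin{gather}
\|\varrho\jp\xi^{-2}\G\|_{L^2}\le C\jp t^{-\frac12},\qquad \|\varrho\jp\xi^{-4}\G\|_{L^1}\le C\jp t^{-1},\label{I1}\\
\|\jp\xi^{-2}\Pi\K\|_{L^2}\le C\jp t^{-\frac34},\label{I2}\\
\big\||\xi_h|^2m^{-1}\jp\xi^{-3}\G\big\|_{L^2}\le C\jp t^{-1}.\label{I3}
\end{gather}
\end{lem}

\begin{proof}
Let $\omega=1+\jp t^{1/2}|\xi_h|$. Since $\omega\le C\jp\xi(1+t^{1/2}|\xi_h|/\jp\xi)$, we have $\G\le C_q\jp\xi^q\omega^{-q}$ for every $q\ge0$. The choice $q=5/4$ gives
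\begin{equation}\label{Gb}
\jp\xi^{-4}\G^2\le C(1+|\xi_3|)^{-\frac32}\omega^{-\frac52},\qquad \int_{\R^2}\omega^{-\frac52}d\xi_h=C\jp t^{-1}.
\end{equation}
By \eqref{m},
\begin{equation}\label{pi}
\varrho^2\le C\Big(1+\frac{|\xi_h|^2}{m^2}\Big),\qquad \int_\R\frac{|\xi_h|^2}{m^2}\,d\xi_3\le\pi .
\end{equation}
Integrating first in $\xi_3$ proves the first bound in \eqref{I1}. The second follows from the first by the Cauchy--Schwarz inequality, because $\G(t)=\G(t/2)^2$.

By \eqref{K1} and \eqref{K2},
$$|\Pi\K|^2\le C\big(\jp t^{-1}+\min\{1,\jp t^{-1}\xi_3^{-2}\}\big)\G^2.$$
The integral of the bracket against $(1+|\xi_3|)^{-3/2}d\xi_3$ is at most $C\jp t^{-1/2}$. So \eqref{Gb} yields \eqref{I2}. Finally, by \eqref{pi} and the choice $q=3$, the square of the norm in \eqref{I3} is at most $C\int|\xi_h|^2\omega^{-6}d\xi_h=C\jp t^{-2}$.
\end{proof}

For $a,b>0$, splitting the integral at $t/2$ gives the familiar bounds
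\begin{equation}\label{conv}
\int_0^t\jp{t-\tau}^{-a}\jp\tau^{-b}d\tau\le
\begin{cases}C\jp t^{-\min\{a,b\}},&\max\{a,b\}>1,\\ C\jp t^{-\min\{a,b\}}\log(2+t),&\max\{a,b\}=1.\end{cases}
\end{equation}

\section{Local Well-posedness and Proof of Theorem \ref{thm1}}

\subsection{A priori estimates}
For $0<R\le\infty$, let $J$ be the composition of $\mathbb P$ with the sharp Fourier cutoff to $|\xi|\le R$. We work with the system
\begin{equation}\label{app}
\begin{cases}
u_t=J\big(-u\cdot\na u+\na\cdot(\V(N)D)+f\big),\qquad u=Ju,\\
\psi_t+u\cdot\na\psi+u_3=0,
\end{cases}
\end{equation}
which is \eqref{P} when $R=\infty$. Only the velocity is truncated, as in the semi-Galerkin method of \cite{Liu}. Hence Lemma \ref{struct} applies for every $R$. Define
\begin{gather*}
\mathcal E_s=\sum_{|\alpha|\le s}\|\p^\alpha(u,\gamma,\kappa)\|^2,\qquad \mathcal N_s=\|\na^2\psi\|_{H^{s-1}},\qquad \mathcal D_s=\|\na u\|_{H^s},\\
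\Lambda=\|\na u\|_{W^{1,\infty}},\qquad \Theta=\|\na\psi\|_{W^{2,\infty}}.
\end{gather*}

\begin{pro}\label{energy}
Let $s\ge2$ be an integer. Let $(u,\psi)\in C^1_tH^\infty$ solve \eqref{app}, with $L^{-1}\le|N|\le L$. Then
\begin{equation}\label{EE}
\frac d{dt}\mathcal E_s+c\,\mathcal D_s^2\le C\big(\Lambda+\Lambda^2+\Theta^2\big)\big(\mathcal E_s+\mathcal N_s^2\big),
\end{equation}
where $c,C>0$ depend only on $s$, $L$, $g$ and $\V$.
\end{pro}

\begin{proof}
Write $\mathcal Y=\mathcal E_s^{1/2}+\mathcal N_s$ and $\mathcal D=\mathcal D_s$.

\smallskip
\textbf{Step I. The coefficients.}
Each of $a,\beta,\V,d,n,P$ is a smooth function $\Phi$ of $N$. By \eqref{comp},
\begin{equation}\label{coef}
\|\Phi\|_{L^\infty}\le C,\qquad \|\na\Phi\|_{L^\infty}\le C\Theta,\qquad \|\na\Phi\|_{H^{s-1}}\le C\mathcal N_s .
\end{equation}
Using $\|\na N\|_{L^\infty}^2\le C\|N\|_{L^\infty}\|\na^2N\|_{L^\infty}$, we also have
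\begin{equation}\label{low}
\|(\gamma,\kappa)\|_{W^{1,\infty}}+\|\Gamma\|_{L^\infty}\le C\Theta .
\end{equation}
We claim that
\begin{equation}\label{Gam}
\|\Gamma\|_{H^s}\le C(1+\Theta)\mathcal Y .
\end{equation}
In Model II this follows from $\|\na^2\psi\|_{H^s}\le C\|\Delta\psi\|_{H^s}$. In Model I, apply Lemma \ref{ell} with $T=\p^\alpha S$ and $\theta=\p^\alpha n$, where $1\le|\alpha|\le s$. Here $\operatorname{tr}T=\p^\alpha\kappa$ and $(T-Z\theta)_{jk}=[\p^\alpha,P_{jl}]\p_ln_k$. Therefore \eqref{comm} and \eqref{coef} give
$$\|\p^\alpha S\|\le C\big(\|\p^\alpha\kappa\|+\Theta\mathcal N_s\big).$$
In addition, $\|S\|\le C\mathcal N_s$, and $\|\kappa\,n\otimes n\|_{H^s}\le C(\|\kappa\|_{H^s}+\Theta\mathcal N_s)$ by \eqref{prod}. This proves \eqref{Gam}.

\smallskip
\textbf{Step II. The energy identities.}
The operator $J$ is an orthogonal projection that commutes with derivatives and fixes $u$. It disappears when the equation is differentiated and tested with $\p^\alpha u$. For $\alpha=0$, \eqref{work} gives
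\begin{equation}\label{E0}
\frac12\frac d{dt}\|(u,\gamma,\kappa)\|^2+(\V D,D)_{L^2}=0 .
\end{equation}
For $1\le|\alpha|\le s$ we use \eqref{eqN}--\eqref{force}. The leading terms containing $\beta$ cancel. The leading terms containing $a$ add up to
$$
-\int a_{jlk}\big(\p_l\p^\alpha\kappa\,\p_j\p^\alpha u_k+\p^\alpha\kappa\,\p_l\p_j\p^\alpha u_k\big)dx=\int\p_la_{jlk}\,\p^\alpha\kappa\,\p_j\p^\alpha u_k\,dx .
$$
Thus
\begin{equation}\label{Ea}
\frac12\frac d{dt}\|\p^\alpha(u,\gamma,\kappa)\|^2+(\V\p^\alpha D,\p^\alpha D)_{L^2}=I_1+\dots+I_6,
\end{equation}
where
\begin{align*}
I_1&=-\sum_{h\in\{u,\gamma,\kappa\}}\big([\p^\alpha,u_j]\p_jh,\p^\alpha h\big)_{L^2},\\
I_2&=-\big([\p^\alpha,\V]D,\p^\alpha D\big)_{L^2},\\
I_3&=\big([\p^\alpha,\beta_{jk}]\gamma-[\p^\alpha,a_{jlk}]\p_l\kappa+\p_la_{jlk}\p^\alpha\kappa,\ \p_j\p^\alpha u_k\big)_{L^2},\\
I_4&=-\big([\p^\alpha,\beta_{jk}]\p_ju_k,\p^\alpha\gamma\big)_{L^2}-\big([\p^\alpha,a_{jlk}]\p_j\p_lu_k,\p^\alpha\kappa\big)_{L^2},\\
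I_5&=-\big(\p^\alpha(\p_kd_j\,\p_j\kappa),\p^\alpha u_k\big)_{L^2},\\
I_6&=-\big(\p^\alpha(\Gamma_{lk}\p_lu_k),\p^\alpha\kappa\big)_{L^2}.
\end{align*}

\smallskip
\textbf{Step III. The error terms.}
From \eqref{comm}, \eqref{coef} and \eqref{low},
$$
|I_1|+|I_4|\le C(\Lambda\mathcal Y+\Theta\mathcal D)\mathcal Y,\qquad |I_2|+|I_3|\le C(\Lambda+\Theta)\mathcal Y\mathcal D .
$$
In $I_5$ we move one derivative onto $\p^\alpha u$ and use \eqref{prod}:
$$
|I_5|\le C\|\na d\,\na\kappa\|_{H^{s-1}}\mathcal D\le C\Theta\mathcal Y\mathcal D .
$$
By \eqref{prod}, \eqref{low} and \eqref{Gam},
$$
|I_6|\le C\big(\Theta\mathcal D+\Lambda(1+\Theta)\mathcal Y\big)\mathcal Y .
$$
Since $\na\cdot u=0$, the matrix $\p^\alpha D$ is traceless and $\|\p^\alpha D\|^2=\frac12\|\na\p^\alpha u\|^2$. The viscous terms in \eqref{E0} and \eqref{Ea} therefore sum to at least $c\mathcal D^2$. Young's inequality now gives \eqref{EE}.
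\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\ 

\smallskip
\textbf{Step I. Approximate solutions.}
Fix $R<\infty$ and take the data $(Ju_0,\psi_0)$. If $v\in C([0,\tau];JL^2)$, all Sobolev norms of $v$ are controlled by $\|v\|$. Hence the transport equation with velocity $v$ has a unique solution $\psi\in C^1([0,\tau];H^\infty)$. By \eqref{eqN},
\begin{equation}\label{logN}
\big|(\p_t+v\cdot\na)\log|N|\big|\le|\na v|,
\end{equation}
so $|N|$ stays in a compact subset of $(0,\infty)$.

On bounded sets, and uniformly for $\tau\le1$, the map $v\mapsto\psi$ is Lipschitz into $C([0,\tau];H^k)$ for every $k$. The right-hand side of the first equation of \eqref{app} is thus a Lipschitz function of $v$ with values in $C([0,\tau];JL^2)$. For small $\tau$, the contraction principle solves the time-integrated equation. The solution continues as long as $\|u\|$ is bounded, and so it is global by \eqref{E0}.

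\smallskip
\textbf{Step II. Existence and continuation.}
Choose $L$ with $2/L\le|\ee+\na\psi_0|\le L/2$. As long as $L^{-1}\le|N|\le L$, the transport equation and \eqref{comm} give
$$
\frac d{dt}\|\psi\|_{H^{s+1}}^2\le C\big(\Lambda\|\psi\|_{H^{s+1}}+\|u\|+\mathcal D_s\big)\|\psi\|_{H^{s+1}} .
$$
Adding this to \eqref{EE}, we find that $y_s=\mathcal E_s+\|\psi\|_{H^{s+1}}^2$ satisfies
\begin{equation}\label{ys}
y_s'\le C\big(1+\Lambda^2+\Theta^2\big)y_s .
\end{equation}
Moreover, $\Lambda^2+\Theta^2\le Cy_4$. By \eqref{logN} and \eqref{ys}, there is $T>0$ such that on $[0,T]$ we have $L^{-1}\le|N|\le L$ and $y_4$ is bounded. Both $T$ and the bound depend only on $L$ and an upper bound for $y_4(0)$. Then \eqref{ys} bounds every $y_s$ on $[0,T]$, uniformly in $R$.

By the equations, the approximate solutions are bounded in $W^{1,\infty}(0,T;H^k)$ for every $k$. A subsequence converges in $C([0,T];H^k_{\rm loc})$ for every $k$ as $R\to\infty$. The nonlinear terms then converge weakly in $L^2$, and $J\to\mathbb P$ strongly. So the limit solves \eqref{P}. It is Lipschitz in time with values in each $H^k$, and the equations show that it belongs to $C^\infty([0,T];H^\infty)$.

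Suppose that $T^*<\infty$ and that \eqref{crit} fails. By \eqref{logN}, $|N|$ stays in a compact subset of $(0,\infty)$. By \eqref{ys}, $y_4$ is bounded on $[0,T^*)$. The construction above then extends the solution past $T^*$, a contradiction.

\smallskip
\textbf{Step III. Uniqueness.}
Let $(u,\psi)$ and $(\tilde u,\tilde\psi)$ be two solutions on $[0,T]$ with the same data. We write $\delta h=h-\tilde h$ for any quantity $h$, and allow constants to depend on both solutions. Put
$$y=\|\delta u\|^2+\|\delta\kappa\|^2+\|\delta\psi\|_{H^1}^2.$$
For every smooth function $\Phi$ of $N$ we have $\|\delta\Phi\|\le C\|\na\delta\psi\|$. We also have $\|\delta\Gamma\|\le Cy^{1/2}$. In Model II this is because $\|\na^2\delta\psi\|=\|\delta\kappa\|$. In Model I it follows from Lemma \ref{ell} with $T=\delta S$ and $\theta=\delta n$, since $(T-Z\theta)_{jk}=\delta P_{jl}\,\p_l\tilde n_k$.

Subtracting the equations of Lemma \ref{struct}, we obtain, for some scalar $\pi$,
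\begin{align*}
\Dt\delta\psi&=-\delta u\cdot\tilde N,\\
\Dt\delta\kappa&=-a_{jlk}\p_j\p_l\delta u_k+F_0,\\
\Dt\delta u_k+\p_k\pi&=\p_j(\V\delta D)_{jk}+\p_j(a_{jlk}\p_l\delta\kappa)+F_k,
\end{align*}
where
\begin{align*}
F_0&=-\delta a_{jlk}\,\p_j\p_l\tilde u_k-\Gamma_{lk}\p_l\delta u_k-\delta\Gamma_{lk}\,\p_l\tilde u_k-\delta u\cdot\na\tilde\kappa,\\
F_k&=\p_j\big[(\delta\V\tilde D)_{jk}+\delta a_{jlk}\,\p_l\tilde\kappa-\delta(\beta_{jk}\gamma)\big]\\
&\quad-\p_kd_j\,\p_j\delta\kappa-\p_k\delta d_j\,\p_j\tilde\kappa-\delta u\cdot\na\tilde u_k .
\end{align*}
Thus $\|F_0\|\le C(y^{1/2}+\|\na\delta u\|)$, and $\|F_k\|_{H^{-1}}\le Cy^{1/2}$ for $k=1,2,3$. Test the first equation with $\delta\psi$ in $H^1$, and the other two with $\delta\kappa$ and $\delta u$ in $L^2$. The leading terms containing $a$ combine into $\int\p_la_{jlk}\,\delta\kappa\,\p_j\delta u_k\,dx$, as before. Therefore
$$y'+c\|\na\delta u\|^2\le Cy+Cy^{\frac12}\|\na\delta u\|.$$
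Hence $y'\le Cy$ and $y\equiv0$. \qed

\section{Global Stability and Proof of Theorem \ref{thm2}}

Let $(u,\psi)$ be the maximal solution, and recall that $U=(u,\na\psi)$. For $t<T^*$, set
$$
X(t)=\sup_{0\le\tau\le t}\Big(\|U\|_{H^{20}}+\jp\tau^{\frac12}\|U\|_{H^4}+\jp\tau^{\frac34}\|u\|_{H^4}+\jp\tau\|U\|_{W^{2,\infty}}\Big).
$$
This function is continuous, and $X(0)\le C\ep$. We fix $T<T^*$, write $X=X(T)$, and assume that $\ep\le1$ and
\begin{equation}\label{ans}
X\le\delta_0 .
\end{equation}
Here $\delta_0$ is a small constant depending only on $g$ and $\V$. In particular, $|\mathbf U|\le\frac12$ on $[0,T]$. Our aim is to prove $X\le C(\ep+X^2)$.

\subsection{Bounds for the nonlinear terms}

\begin{lem}\label{nl}
For $0\le t\le T$,
\begin{align}
\|G\|_{W^{8,1}}+\|\Sigma\|_{H^5}&\le CX^2\jp t^{-\frac{17}{16}},\label{N1}\\
\|\Sigma\|_{W^{7,1}}&\le CX^2\jp t^{-\frac{27}{32}},\label{N2}\\
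\|\Sigma\|_{H^1}&\le CX^2\jp t^{-\frac32}.\label{N3}
\end{align}
\end{lem}

\begin{proof}
For $4\le k\le20$, interpolation between $H^4$ and $H^{20}$ gives
$$
\|U\|_{H^k}\le CX\jp t^{-\frac{20-k}{32}},\qquad \|u\|_{H^k}\le CX\jp t^{-\frac{3(20-k)}{64}}.
$$
By the first inequality in \eqref{L1},
\begin{align*}
\|G\|_{W^{8,1}}&\le C\big(\|u\|_{H^8}\|U\|_{H^4}+\|u\|_{H^4}\|U\|_{H^8}\big)\\
&\le CX^2\big(\jp t^{-\frac9{16}-\frac12}+\jp t^{-\frac34-\frac38}\big).
\end{align*}
In \eqref{Sig} we have $|\Phi_i(\mathbf U)|\le C|\mathbf U|$, and hence $\|\Phi_i(\mathbf U)\|_{H^k}\le C\|U\|_{H^{k+2}}$ by \eqref{comp}. So \eqref{prod} and \eqref{L1} yield
\begin{align*}
\|\Sigma\|_{H^5}&\le C\|U\|_{W^{2,\infty}}\|U\|_{H^7}\le CX^2\jp t^{-1-\frac{13}{32}},\\
\|\Sigma\|_{W^{7,1}}&\le C\|U\|_{H^2}\|U\|_{H^9}\le CX^2\jp t^{-\frac12-\frac{11}{32}},\\
\|\Sigma\|_{H^1}&\le C\|U\|_{W^{2,\infty}}\|U\|_{H^3}\le CX^2\jp t^{-\frac32}.\qedhere
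\end{align*}
\end{proof}

\subsection{Decay rates of $(u,\na\psi)$}
By \eqref{small}, \eqref{m} and \eqref{N1}, the sources in the first two terms of \eqref{duh} satisfy
\begin{equation}\label{src}
|w(0,\xi)|\le C\ep\jp\xi^{-6},\qquad |m\widehat G(\tau,\xi)|\le CX^2\jp\tau^{-\frac{17}{16}}\jp\xi^{-6}.
\end{equation}
Let $\mathcal R(t,\tau,\xi)$ be the integrand of the third term. Its source lies in the range of $\Pi$ and has size at most $|\xi||\widehat\Sigma|$. So \eqref{K2} and \eqref{K3} give
\begin{align}
|\mathcal R|&\le C\jp\xi\jp{t-\tau}^{-\frac12}\G(t-\tau)|\widehat\Sigma(\tau)|,\label{R1}\\
|\xi||\Pi\mathcal R|&\le C\jp\xi^2\jp{t-\tau}^{-1}\G(t-\tau)|\widehat\Sigma(\tau)|.\label{R2}
\end{align}

\textbf{Step I. The $H^4$ norms.}
We have $\|U\|_{H^4}\le C\|\jp\xi^4\varrho w\|_{L^2}$ and $|\widehat\Sigma|\le C\jp\xi^{-7}\|\Sigma\|_{W^{7,1}}$. From \eqref{K1}, \eqref{I1}, \eqref{N2}, \eqref{src} and \eqref{R1},
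\begin{align*}
\|U(t)\|_{H^4}&\le C\ep\jp t^{-\frac12}+CX^2\int_0^t\Big(\jp{t-\tau}^{-\frac12}\jp\tau^{-\frac{17}{16}}+\jp{t-\tau}^{-1}\jp\tau^{-\frac{27}{32}}\Big)d\tau .
\end{align*}
For the velocity, we apply $\Pi$ to \eqref{duh} and use \eqref{I2} in the first two terms:
\begin{align*}
\|u(t)\|_{H^4}&\le C\ep\jp t^{-\frac34}+CX^2\int_0^t\Big(\jp{t-\tau}^{-\frac34}\jp\tau^{-\frac{17}{16}}+\jp{t-\tau}^{-1}\jp\tau^{-\frac{27}{32}}\Big)d\tau .
\end{align*}
Since $\frac{27}{32}>\frac34$, it follows from \eqref{conv} that
\begin{equation}\label{B1}
\jp t^{\frac12}\|U(t)\|_{H^4}+\jp t^{\frac34}\|u(t)\|_{H^4}\le C(\ep+X^2).
\end{equation}

\textbf{Step II. The $W^{2,\infty}$ norm.}
Here $\|U\|_{W^{2,\infty}}\le C\|\jp\xi^2\varrho w\|_{L^1}$. For the first two terms of \eqref{duh} we use \eqref{src} and the $L^1$ bound in \eqref{I1}. For the third, \eqref{R1} and the Cauchy--Schwarz inequality give
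\begin{align*}
\|\jp\xi^2\varrho\mathcal R\|_{L^1}&\le C\jp{t-\tau}^{-\frac12}\|\varrho\jp\xi^{-2}\G(t-\tau)\|_{L^2}\|\Sigma\|_{H^5}\\
&\le C\jp{t-\tau}^{-1}\|\Sigma\|_{H^5}.
\end{align*}
Hence, by \eqref{N1} and \eqref{conv},
\begin{equation}\label{B2}
\|U(t)\|_{W^{2,\infty}}\le C\ep\jp t^{-1}+CX^2\int_0^t\jp{t-\tau}^{-1}\jp\tau^{-\frac{17}{16}}d\tau\le C(\ep+X^2)\jp t^{-1}.
\end{equation}

\textbf{Step III. Integrable decay of $\na u$.}
We have $\Lambda\le C\|\jp\xi|\xi|\Pi w\|_{L^1}$. By \eqref{K2}, \eqref{R2} and \eqref{I1},
\begin{align*}
\big\|\jp\xi^{-5}|\xi|\,\Pi\K(t)\big\|_{L^1}&\le C\jp t^{-\frac32},\\
\big\|\jp\xi|\xi|\,\Pi\mathcal R\big\|_{L^1}&\le C\jp{t-\tau}^{-\frac32}\|\Sigma\|_{H^5}.
\end{align*}
Together with \eqref{src} and \eqref{N1}, this gives
\begin{equation}\label{B3}
\Lambda(t)\le C\ep\jp t^{-\frac32}+CX^2\int_0^t\jp{t-\tau}^{-\frac32}\jp\tau^{-\frac{17}{16}}d\tau\le C(\ep+X^2)\jp t^{-\frac{17}{16}}.
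\end{equation}

\subsection{The high-order energy and global existence}
We first check that $\mathcal N_{20}\le C\mathcal E_{20}^{1/2}$. In Model II this is clear from $\kappa=\Delta\psi$. In Model I, the linear parts of $\kappa$ and $\p_3\gamma$ are $\Delta_h\psi$ and $\p_3^2\psi$. Thus
$$
\Delta\psi=\kappa+\p_3\gamma+Q(\na\psi):\na^2\psi
$$
for a smooth matrix function $Q$ with $Q(0)=0$. By Lemma \ref{moser},
$$\mathcal N_{20}\le C\|\Delta\psi\|_{H^{19}}\le C\mathcal E_{20}^{\frac12}+C\Theta\mathcal N_{20}.$$
The last term is absorbed when $\delta_0$ is small.

By \eqref{B2} and \eqref{B3}, $\int_0^T(\Lambda+\Lambda^2+\Theta^2)dt\le C$ with $C$ independent of $T$. Also $\mathcal E_{20}(0)\le C\ep^2$. Proposition \ref{energy} with $L=2$ and Gronwall's inequality give
\begin{equation}\label{B4}
\sup_{[0,T]}\big(\mathcal E_{20}+\mathcal N_{20}^2\big)+\int_0^T\mathcal D_{20}^2\,dt\le C\ep^2 .
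\end{equation}
Since $\|U\|_{H^{20}}\le C(\mathcal E_{20}^{1/2}+\mathcal N_{20}+\|U\|)$, the bounds \eqref{B1}, \eqref{B2} and \eqref{B4} show that \eqref{ans} implies
$$X(T)\le C_*\big(\ep+X(T)^2\big).$$
We may assume that $X(0)\le C_*\ep$. Choose $\ep_0\le1$ with $2C_*\ep_0<\delta_0$ and $4C_*^2\ep_0<1$. By continuity, $X(T)\le2C_*\ep$ for every $T<T^*$. The integral in \eqref{crit} is then finite, so $T^*=\infty$. This proves \eqref{bound}--\eqref{decinf}.

\subsection{Faster decay of the mean curvature}
Consider Model I. We have $\|\Delta_h\psi\|\le C\||\xi_h|^2m^{-1}w\|_{L^2}$. By \eqref{I3}, \eqref{src} and \eqref{conv}, the first two terms of \eqref{duh} contribute at most $C\ep\jp t^{-1}$.

For the third term we use \eqref{R1}. On $[0,t/2]$ we combine it with \eqref{I3}, and on $[t/2,t]$ with $|\xi_h|^2\le m$. By \eqref{N2} and \eqref{N3}, its contribution is at most
\begin{align*}
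&C\int_0^{t/2}\jp{t-\tau}^{-\frac32}\|\Sigma\|_{W^{4,1}}d\tau+C\int_{t/2}^t\jp{t-\tau}^{-\frac12}\|\Sigma\|_{H^1}d\tau\\
&\qquad\le C\ep^2\big(\jp t^{-\frac32+\frac5{32}}+\jp t^{-1}\big).
\end{align*}
Finally, $\|\kappa-\Delta_h\psi\|\le C\|\na\psi\|_{L^\infty}\|\na^2\psi\|\le C\ep^2\jp t^{-3/2}$. This gives \eqref{deck} and completes the proof of Theorem \ref{thm2}. \qed

\section{Sharpness of the Decay and Proof of Theorem \ref{thm3}}

In this section constants may depend on the solution, but not on $t$ or on the radius $R$ introduced below. By \eqref{dec2} and \eqref{decinf},
\begin{equation}\label{gp}
\|\gamma-\p_3\psi\|\le C\|\na\psi\|_{L^\infty}\|\na\psi\|\le C\jp t^{-\frac32}.
\end{equation}
The upper bound in the theorem follows. It remains to bound $\|\p_3\psi\|$ from below.

\smallskip
\textbf{Step I. Choice of a test function.}
Let $\phi_0=x_3+\psi_0$. The change of variables $z=\phi_0(x_h,x_3)$ has Jacobian $\p_3\phi_0\in[\frac12,\frac32]$, and $h_0(x_h,z)=-\psi_0(x)$. Hence $h_0\in L^1$ and
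$$\int\overline h\,dz=-\int\psi_0(1+\p_3\psi_0)\,dx=-\int\psi_0\,dx.$$
In particular, $\int\psi_0\,dx\ne0$ implies $\overline h\ne0$. For $\vartheta\in C_c^\infty(\R)$,
$$
\mathcal I:=\int\vartheta'(\phi_0)\,\p_3\psi_0\,dx=-\int\vartheta''(\phi_0)\,\psi_0\,\p_3\phi_0\,dx=\int\vartheta''(z)\,\overline h(z)\,dz .
$$
A nonzero integrable function on $\R$ is not affine. So we can fix $\vartheta$ with $\mathcal I\ne0$.

Take $\chi\in C_c^\infty(\R^2)$ with $\chi(0)=1$, and put $\chi_R=\chi(x_h/R)$. Define
$$
\mathcal I_R(t)=\int\chi_R\,\vartheta'(\phi)\,\p_3\psi\,dx=-\int\chi_R\,\vartheta'(\phi)\,dx .
$$
The two expressions agree because $\int\vartheta'(\phi)\p_3\phi\,dx_3=0$. By dominated convergence, $\mathcal I_R(0)\to\mathcal I$ as $R\to\infty$. Since $\p_3\phi\ge\frac12$, we have $\|\chi_R\vartheta'(\phi)\|\le CR$, and so
\begin{equation}\label{CS}
|\mathcal I_R(t)|\le CR\,\|\p_3\psi(t)\| .
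\end{equation}

\textbf{Step II. Approximate conservation of $\mathcal I_R$.}
The function $\vartheta'(\phi)$ is transported by $u$. Therefore
$$\frac d{dt}\mathcal I_R=-\int\vartheta'(\phi)\,u_h\cdot\na_h\chi_R\,dx.$$
We write $\vartheta'(\phi)=\vartheta'(x_3)+O(|\psi|)$ and integrate by parts in $x_3$ in the main term. The Fourier transform of $\vartheta(x_3)\na_h\chi_R$ has $L^1$ norm at most $C/R$. Hence
\begin{equation}\label{dI}
\begin{aligned}
\Big|\frac d{dt}\mathcal I_R\Big|&\le\Big|\int\vartheta(x_3)\na_h\chi_R\cdot\p_3u_h\,dx\Big|+\frac CR\|u\|\|\psi\|\\
&\le\frac CR\Big(\big\||\xi|\widehat u\big\|_{L^\infty}+\|u\|\|\psi\|\Big).
\end{aligned}
\end{equation}
The transport equation and \eqref{dec2} give
$$\|\psi(t)\|\le\|\psi_0\|+\int_0^t\|u\|\,d\tau\le C\jp t^{\frac14},$$
so that $\|u\|\|\psi\|\le C\jp t^{-1/2}$. From \eqref{duh}, \eqref{K2}, \eqref{src}, \eqref{R2} and \eqref{N2},
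\begin{align*}
\big\||\xi|\widehat u(t)\big\|_{L^\infty}&\le C\jp t^{-\frac12}+C\int_0^t\Big(\jp{t-\tau}^{-\frac12}\jp\tau^{-\frac{17}{16}}+\jp{t-\tau}^{-1}\jp\tau^{-\frac{27}{32}}\Big)d\tau\\
&\le C\jp t^{-\frac12}.
\end{align*}
Integrating \eqref{dI}, we find $C_1>0$ such that
$$
|\mathcal I_R(t)-\mathcal I_R(0)|\le C_1R^{-1}\jp t^{\frac12}\qquad\text{for all }R>0\text{ and }t\ge0 .
$$

\textbf{Step III. The lower bound.}
Choose $R=2C_1\jp t^{1/2}/|\mathcal I|$. For large $t$ we have $|\mathcal I_R(0)|\ge\frac34|\mathcal I|$, and hence $|\mathcal I_R(t)|\ge\frac14|\mathcal I|$. By \eqref{CS},
$$\|\p_3\psi(t)\|\ge c\,|\mathcal I|^2\jp t^{-\frac12}.$$
In view of \eqref{gp}, this proves Theorem \ref{thm3}. \qed

\end{document}
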